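\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\barQ}{\overline{\mathbb Q}_\ell}
\newcommand{\rW}{{\mathrm W}}
\newcommand{\oH}{{\mathrm H}}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mN}{{\mathcal N}}
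\newcommand{\mP}{{\mathcal P}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\is}{\simeq}
\newcommand{\sign}{{\mathrm{sign}}}
\newcommand{\Spr}{{\mathrm{Spr}}}
\newcommand{\pr}{{\mathrm{pr}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A short proof of the vanishing conjecture for central complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of Chen's vanishing theorem for central complexes, which implies the acyclicity of $\rho$-Bessel sheaves conjectured by Braverman and Kazhdan. One argument covers $\ell$-adic sheaves in every characteristic and holonomic $D$-modules. It uses the Bruhat decomposition, the fact that the sign component of the Springer sheaf is supported at the identity, and a lemma of Laumon on complexes on a torus.
\end{abstract}

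\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Chen's article \cite{C2}, a vanishing theorem which implies the Braverman-Kazhdan conjectures. The existing proofs for general reductive groups pass through categorical centers. Our goal is to prove it by a direct computation of cohomology.

We begin by recalling the statement and its history, and then describe the argument.

\subsection{The vanishing conjecture}
We work in one of two settings. In the \emph{$\ell$-adic setting} the ground field is $k=\overline{\mathbb F}_p$, and sheaves have coefficients in $F=\barQ$ with $\ell\neq p$. In the \emph{de Rham setting} we have $k=F=\bC$, and sheaves are holonomic $D$-modules, not necessarily regular. In both cases $\sD(X)$ is the bounded derived category of sheaves on $X$.

Fix a connected reductive group $G$ over $k$ and a Borel subgroup $B=TU$, with maximal torus $T$, unipotent radical $U$ and Weyl group $\rW$. Write $\pi_1^t(T)$ for the tame fundamental group of $T$, or the topological one if $k=\bC$, and $\mC(T)$ for the set of its continuous characters with values in $F^\times$. Each $\chi\in\mC(T)$ defines a rank one local system $\mL_\chi$, taken with regular singularities if $k=\bC$.

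Let $\rW'_\chi\subset\rW$ be the stabilizer of $\chi$. Let $\rW_\chi\subset\rW'_\chi$ be generated by the reflections $s_\alpha$ for which $\mL_\chi$ is trivial along the coroot $\check\alpha$. The sheaf $\mL_\chi$ is $\rW'_\chi$-equivariant, the structure being normalized to act trivially on the stalk at the identity $e\in T$. Thus $\rW'_\chi$ acts on the cohomology of $\mF\otimes\mL_\chi$ for every object $\mF$ of the equivariant category $\sD_\rW(T)$.

\begin{definition}[\cite{C1,C2}]\label{def central}
An object $\mF\in\sD_\rW(T)$ is \emph{strongly central} if, for every $\chi\in\mC(T)$, the action of $\rW'_\chi$ on $\oH^*_c(T,\mF\otimes\mL_\chi)$ is given by the sign character of $\rW$. It is \emph{central} if this holds for the subgroups $\rW_\chi$. Replacing $\oH^*_c$ by $\oH^*$ defines \emph{strongly $*$-central} and \emph{$*$-central} complexes.
\end{definition}

The parabolic induction of $\mF\in\sD_\rW(T)$ carries an action of $\rW$, recalled in Section \ref{kernel}. Put
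\[\Phi_\mF=\Ind_{T\subset B}^G(\mF)^\rW\in\sD(G).\]

\begin{conjecture}[{\cite[Conjecture 1.2]{C1}}]\label{conj}
If $\mF$ is central (resp. $*$-central), then
\begin{equation}\label{vanishing}
\oH^*_c(xU,i^*\Phi_\mF)=0\qquad(\text{resp. }\ \oH^*(xU,i^!\Phi_\mF)=0)
\end{equation}
for all $x\in G\setminus B$, where $i$ is the inclusion of $xU$ in $G$.
\end{conjecture}

\subsection{The main result}

\begin{thm}\label{main}
Let $k=\bC$, or let $k=\overline{\mathbb F}_p$ for any prime $p\neq\ell$. If $\mF\in\sD_\rW(T)$ is strongly central (resp. strongly $*$-central), then \eqref{vanishing} holds for all $x\in G\setminus B$. In terms of $\pi:G\to G/U$, the complex $\pi_!\Phi_\mF$ (resp. $\pi_*\Phi_\mF$) vanishes outside $B/U$.
\end{thm}

This is \cite[Theorem 1.5]{C2} with no excluded primes. That theorem also asserts Conjecture \ref{conj} for groups with connected center. Embedding $G$ in such a group gives the general case.

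\begin{corollary}\label{central case}
Conjecture \ref{conj} is true for every connected reductive group, in both settings.
\end{corollary}

\begin{remark}
Chen treated $\mathrm{GL}_n$ in \cite{C1}, extending the method of Cheng and Ng\^o \cite{CN}. His proof for general $G$ in \cite{C2} reduces the theorem to a family of character sheaves. These are handled over $\bC$ through the Drinfeld center of Harish-Chandra bimodules \cite{BFO}, and in large characteristic by spreading out.

Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite{BITV} gave a proof that is independent of the sheaf theory and removes the restriction on $p$. They obtain it from their description of the equivariant derived category of $G$ as a categorical center of a Hecke category. Gannon and Ginzburg \cite{GG} gave another proof for $D$-modules, through Harish-Chandra bimodules and the quantized universal centralizer. The statement for central complexes is used by Bezrukavnikov and Deshpande \cite{BD} in their study of the bi-Whittaker category.

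What we contribute is therefore the proof, not the statements. It involves no convolution, Hecke category or categorical center. It also needs no auxiliary character sheaves, no descent of coherent sheaves, and no reduction to perverse $\mF$.
\end{remark}

\subsection{Applications}
Braverman and Kazhdan \cite{BK1,BK2} attach to a representation $\rho$ of the dual group a complex $\Phi_{T,\rho}\in\sD_\rW(T)$. The $\rho$-Bessel sheaf on $G$ is $\Phi_\mF$ for $\mF=\Phi_{T,\rho}$, and their acyclicity conjecture \cite[Conjecture 9.12]{BK1} is \eqref{vanishing} for this $\mF$. By \cite[Theorem 1.4]{C1}, proved there under the standing assumption $p\nmid|\rW|$, the complex $\Phi_{T,\rho}$ is strongly central. So their conjecture follows from Theorem \ref{main}, just as in \cite{C2}. It in turn identifies the trace function of the $\rho$-Bessel sheaf with the non-linear Fourier kernel \cite[Corollary 6.7]{BK2}. Laumon and Letellier \cite{LL1} proved this last statement by other means.

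\subsection{Outline of the proof}\label{outline}
There are three steps.

Step 1. We pass from $xU$ to $xB$. By Laumon's lemma, it is enough to show that $\oH^*_c(G,\Phi_\mF\otimes\mA_\chi)=0$ for all $\chi$, where $\mA_\chi$ is the pull-back of $\mL_\chi$ to $xB$, extended by zero to $G$. By the projection formula this group is $\oH^*_c(T,\mF\otimes\mN)^\rW$, up to a shift. Here $\mN$ is a $\rW$-equivariant complex on $T$ which does not depend on $\mF$.

Step 2. We establish two properties of $\mN$. It is built from the local systems $\mL_\xi$, $\xi\in\mC(T)$, by the Bruhat decomposition. Its stalk at $e$ does not contain the sign representation, because the sign component of the Springer sheaf is supported at $e$ and $e\notin xB$.

Step 3. For any $\mN$ with these two properties, d\'evissage reduces the vanishing of $\oH^*_c(T,\mF\otimes\mN)^\rW$ to the definition of a strongly central complex.

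\begin{remark}
The use of Laumon's lemma along the $T$-orbits in $G/U$ is taken from \cite[Section 7]{C2}. The skyscraper summand of the Springer sheaf is used in \cite{Gi,MV}, and again in \cite{BITV}, to recover a sheaf on $G$ from its Harish-Chandra transform. The stratification in Step 2 is the one familiar from the Mackey formula. The idea of reading the kernel of induction backwards, so as to obtain equivariant objects on the torus, appears in \cite{LL2}. The point here is to apply this to the sheaves $\mA_\chi$, which are not conjugation equivariant, and to observe that the $\rW$-action is then needed at a single stalk only.
\end{remark}

\subsection{Organization}
Section \ref{notations} fixes conventions. Section \ref{induction} recalls the induction functor and the Springer sheaf. Section \ref{monodromic} contains the two propositions on which the proof rests. Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{central case}, and ends with a proof of Laumon's lemma valid in both settings.

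\section{Notations}\label{notations}

\subsection{}
All functors are derived, $\bD$ is Verdier duality, and Tate twists are omitted. We write $F_X$ for the constant sheaf on $X$ and $\omega_X$ for the dualizing complex. Restrictions $\mK|_Y$ and stalks $\mK_y$ are $*$-pull-backs.

In the de Rham setting we normalize the operations as for constructible sheaves. Thus $\otimes$ is the $*$-restriction of $\boxtimes$ to the diagonal, and a perverse sheaf is a holonomic $D$-module. A local system on a smooth variety $X$ is a flat vector bundle shifted by $[-\dim X]$, so that its stalks lie in degree zero. Base change and the projection formula for $f_!$ then read the same in both settings. Shifts have no effect on Definition \ref{def central} or on \eqref{vanishing}.

If $\rW$ acts on a vector space or a complex $M$, then $M^\rW$ and $M^\sign$ are the direct summands cut out by the idempotents of the trivial and the sign character. Their formation commutes with $F$-linear functors.

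\subsection{}
The local systems $\mL_\chi$ are multiplicative: the pull-back of $\mL_\chi$ under the product map $T\times T\to T$ is $\mL_\chi\boxtimes\mL_\chi$.

We call $\mN\in\sD(T)$ \emph{monodromic} if all simple constituents of its perverse cohomology sheaves have the form $\mL_\xi[\dim T]$ with $\xi\in\mC(T)$. Such complexes form a triangulated subcategory. If $\mN$ is monodromic, then $\sH^n(\mN):={}^p\sH^{n+\dim T}(\mN)[-\dim T]$ is a local system. It is a successive extension of sheaves $\mL_\xi$, and its stalk at $e$ is $\oH^n(\mN_e)$.

We put $d=\dim G-\dim T$, and write $\bar b$ for the image of $b\in B$ in $T=B/U$.

\section{The induction functor and the Springer sheaf}\label{induction}

\subsection{$\rW$-action}\label{kernel}
Consider the Grothendieck-Springer variety
\[\widetilde G=\{(g,yB)\in G\times G/B: y^{-1}gy\in B\},\qquad \tilde c(g,yB)=g,\qquad \tilde q(g,yB)=\overline{y^{-1}gy}.\]
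The map $\tilde c:\widetilde G\to G$ is proper and small \cite{Lu1,Lu2}, and $\tilde q:\widetilde G\to T$ is smooth of relative dimension $d$. Put
\[h=(\tilde c,\tilde q):\widetilde G\to G\times T,\qquad \mS=h_!F_{\widetilde G}.\]
Let $\rW$ act on $G\times T$ through the second factor. The image $Z$ of $h$ is $\rW$-stable and finite over $G$. The map $\widetilde G\to Z$ is small. It is an isomorphism over the dense open set $Z^\circ$ of those $(g,t)\in Z$ for which the centralizer of $t$ is $T$. So $\mS[\dim G]$ is the intersection complex of $Z$, and the tautological $\rW$-equivariant structure on $F_{Z^\circ}$ extends uniquely to $\mS$.

Let $p_G$ and $p_T$ be the projections of $G\times T$. By the projection formula,
\begin{equation}\label{Ind}
\Ind_{T\subset B}^G(\mF):=\tilde c_!\tilde q^*\mF[d]\is p_{G!}(\mS\otimes p_T^*\mF)[d].
\end{equation}
For $\mF\in\sD_\rW(T)$, the equivariant structures on $\mS$ and $\mF$ make $\rW$ act on the right side. This is the action that defines $\Phi_\mF$ in \cite{C1,C2}.

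The same kernel gives a functor in the other direction,
\[\Psi:\sD(G)\to\sD_\rW(T),\qquad \Psi(\mA)=p_{T!}(p_G^*\mA\otimes\mS).\]
No equivariance of $\mA$ is needed, since $p_G$ is $\rW$-invariant. The complex underlying $\Psi(\mA)$ is $\tilde q_!\tilde c^*\mA$.

\begin{lemma}\label{formal}
Let $\mF\in\sD_\rW(T)$ and $\mA\in\sD(G)$. Then
\begin{enumerate}
\item $\oH^n_c(G,\Phi_\mF\otimes\mA)\is\oH^{n+d}_c(T,\mF\otimes\Psi(\mA))^\rW$ for all $n$;
\item $\bD\Phi_\mF\is\Phi_{\bD\mF}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the projection formula for $p_G$ and for $p_T$, both sides are the $\rW$-invariants in $\oH_c^{n+d}(G\times T,\,p_G^*\mA\otimes\mS\otimes p_T^*\mF)$.

(2) Since $\tilde q$ is smooth and $h$ is proper, the natural pairing between the complexes
\[h_!\tilde q^*\mF[d]=\mS\otimes p_T^*\mF[d]\quad\text{and}\quad h_!\tilde q^*\bD\mF[d]=\mS\otimes p_T^*\bD\mF[d]\]
identifies each with the Verdier dual of the other. This pairing is the tensor product of the self-duality pairing $\mS\otimes\mS\to\omega_{G\times T}[-2\dim G]$ with the pull-back of the evaluation map $\mF\otimes\bD\mF\to\omega_T=F_T[2\dim T]$. Both are $\rW$-equivariant. For the first, which amounts to a morphism between intersection complexes of $Z$, it suffices to see this on $Z^\circ$. Now push forward along $p_G$, which is proper on $Z$, and take invariants.
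\end{proof}

\subsection{The sign component}
The group $\rW$ fixes $G\times\{e\}$ pointwise, so it acts on the complex $\Spr:=\mS|_{G\times\{e\}}\in\sD(G)$. A point $(g,t)\in Z$ has $t=e$ exactly when $g$ is unipotent. Hence $\Spr$ is the restriction of $p_{G!}\mS=\tilde c_!F_{\widetilde G}$ to the unipotent variety, extended by zero. The action on $p_{G!}\mS$ is generically the action by deck transformations. So $\Spr$ is the Springer sheaf, with the $\rW$-action defined by Lusztig \cite{Lu1}.

We use the following classical facts from Springer theory. The complex $\Spr[d]$ is a semisimple perverse sheaf, the map $F[\rW]\to\End(\Spr)$ is an isomorphism, and $\rW$ acts on $\oH^d(\Spr_e)=\oH^d(G/B)$ by the sign character. See \cite{BM}, and \cite[Theorem 6.5 and Section 9]{Lu2} for arbitrary characteristic. The de Rham case follows by the Riemann-Hilbert correspondence, as $\Spr$ is regular.

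Thus $\Spr^\sign[d]$ is a simple perverse sheaf whose stalk at $e$ is nonzero in degree zero. It must be the skyscraper sheaf:
\begin{equation}\label{Springer}
\Spr^\sign\is\delta_e[-d].
\end{equation}

\begin{lemma}\label{stalk}
For every $\mA\in\sD(G)$ we have $(\Psi(\mA)_e)^\sign\is\mA_e[-d]$.
\end{lemma}

\begin{proof}
Base change gives a $\rW$-equivariant isomorphism $\Psi(\mA)_e\is R\Gamma_c(G,\mA\otimes\Spr)$, where $\rW$ acts on the right side through $\Spr$. Take sign components and apply \eqref{Springer}.
\end{proof}

\section{Monodromic complexes}\label{monodromic}

\subsection{Local systems on a coset of $B$}\label{coset}
Fix $x\in G$. Let $j:xB\to G$ be the inclusion, and define
\[\beta:xB\to T,\quad \beta(xb)=\bar b,\qquad\qquad \mA_\chi=j_!\beta^*\mL_\chi\quad(\chi\in\mC(T)).\]

\begin{prop}\label{Bruhat}
The complex $\Psi(\mA_\chi)$ is monodromic.
\end{prop}

\begin{proof}
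The assertion does not involve the equivariant structure. Put $X=\tilde c^{-1}(xB)$, and write $\beta$ also for $\beta\circ\tilde c:X\to T$. Then $\Psi(\mA_\chi)\is(\tilde q|_X)_!\beta^*\mL_\chi$. Stratify $X$ by the preimages $X_w$ of the Bruhat cells $BwB/B\subset G/B$. By the excision triangles, it suffices to show that each $(\tilde q|_{X_w})_!\beta^*\mL_\chi$ is monodromic.

Choose a representative $\dot w$ of $w$, and put $U_w=U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to $U$. The map $u\mapsto u\dot wB$ is an isomorphism from $U_w$ onto the cell. So
\[X_w=\{(g,u)\in xB\times U_w:\ (u\dot w)^{-1}g(u\dot w)\in B\}.\]
For $t\in T$ write $w(t)=\dot wt\dot w^{-1}$, and set
\[(g,u)\cdot t=(g\,u\,w(t)\,u^{-1},\ u).\]
This multiplies $g$ on the right by an element of $B$ with image $w(t)$ in $T$. It multiplies $(u\dot w)^{-1}g(u\dot w)$ on the right by $t$. Hence it is an action of $T$ on $X_w$, and
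\[\tilde q(z\cdot t)=\tilde q(z)\,t,\qquad\beta(z\cdot t)=\beta(z)\,w(t)\qquad(z\in X_w).\]

Let $Y_w=X_w\cap\tilde q^{-1}(e)$. By the first identity, the action map $Y_w\times T\to X_w$ is an isomorphism under which $\tilde q$ becomes the second projection. By the second identity and multiplicativity, $\beta^*\mL_\chi$ becomes $(\beta^*\mL_\chi)|_{Y_w}\boxtimes w^*\mL_\chi$. Therefore
\[(\tilde q|_{X_w})_!\beta^*\mL_\chi\is R\Gamma_c(Y_w,\beta^*\mL_\chi)\otimes w^*\mL_\chi,\]
which is monodromic.
\end{proof}

\subsection{Pairing with a strongly central complex}

\begin{prop}\label{orthogonal}
Let $\mF\in\sD_\rW(T)$ be strongly central. Let $\mN\in\sD_\rW(T)$ be monodromic, with $(\mN_e)^\sign=0$. Then $\oH^*_c(T,\mF\otimes\mN)^\rW=0$.
\end{prop}

\begin{proof}
The truncations of $\mN$ and the socle filtrations of the local systems $\sH^n(\mN)$ are canonical, hence $\rW$-equivariant. The stalk at $e$ of each resulting graded piece is a subquotient of some $\rW$-module $\oH^n(\mN_e)$, so it has no sign component. Since taking invariants is exact, the long exact sequences reduce us to the case where $\mN$ is a semisimple local system.

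Write its isotypic decomposition as $\mN=\bigoplus_\xi V_\xi\otimes\mL_\xi$, so that $\mN_e=\bigoplus_\xi V_\xi$. The group $\rW$ permutes the summands as it permutes the characters $\xi$. The $\rW'_\xi$-equivariant structure on $V_\xi\otimes\mL_\xi$ is the tensor product of the action on $V_\xi\subset\mN_e$ with the normalized structure on $\mL_\xi$. Indeed, the two structures agree at $e$, and $T$ is connected.

Let $\xi$ run over representatives of the $\rW$-orbits in $\mC(T)$. Frobenius reciprocity gives
\[(\mN_e)^\sign\is\bigoplus_\xi(V_\xi\otimes\sign)^{\rW'_\xi},\qquad
\oH^*_c(T,\mF\otimes\mN)^\rW\is\bigoplus_\xi\big(V_\xi\otimes\oH^*_c(T,\mF\otimes\mL_\xi)\big)^{\rW'_\xi}.\]
The first sum is zero by assumption. Since $\mF$ is strongly central, the $\rW'_\xi$-module $\oH^*_c(T,\mF\otimes\mL_\xi)$ is a sum of copies of $\sign$. So the second sum is zero too.
\end{proof}

\section{Proof of the main result}\label{proof}

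\subsection{Proof of Theorem \ref{main}}\label{proof main}
Let $\mF$ be strongly central and let $x\in G\setminus B$. We use the notation of Section \ref{coset}. For each $\chi\in\mC(T)$, the complex $\Psi(\mA_\chi)$ is monodromic by Proposition \ref{Bruhat}. Since $e\notin xB$, we have $(\mA_\chi)_e=0$, and Lemma \ref{stalk} gives $(\Psi(\mA_\chi)_e)^\sign=0$.

Put $\mK=\beta_!j^*\Phi_\mF\in\sD(T)$. By the projection formula, Lemma \ref{formal}(1) and Proposition \ref{orthogonal},
\[\oH^n_c(T,\mK\otimes\mL_\chi)\is\oH^n_c(G,\Phi_\mF\otimes\mA_\chi)\is\oH^{n+d}_c(T,\mF\otimes\Psi(\mA_\chi))^\rW=0\]
for all $n$ and $\chi$. Hence $\mK=0$ by Lemma \ref{Laumon} below. As $\beta^{-1}(e)=xU$, we obtain
\[R\Gamma_c(xU,i^*\Phi_\mF)\is\mK_e=0.\]

Now let $\mF$ be strongly $*$-central. The $\rW'_\chi$-module $\oH^n_c(T,\bD\mF\otimes\mL_\chi)$ is dual to $\oH^{-n}(T,\mF\otimes\mL_{\chi^{-1}})$, so $\bD\mF$ is strongly central. By Lemma \ref{formal}(2), the space $\oH^n(xU,i^!\Phi_\mF)$ is dual to $\oH_c^{-n}(xU,i^*\Phi_{\bD\mF})$, which is zero.

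Finally, by base change the groups in \eqref{vanishing} compute the stalk of $\pi_!\Phi_\mF$ and the costalk of $\pi_*\Phi_\mF$ at $\pi(x)$. This gives the last assertion of the theorem.\qed

\subsection{Proof of Corollary \ref{central case}}
By the same duality argument, it suffices to treat a central complex $\mF$. We use the standard embedding into a group with connected center, as in \cite{DL}. Let $G_1$ be the quotient of $G\times T$ by the scheme-theoretic center of $G$, embedded antidiagonally. It is a connected reductive group whose scheme-theoretic center is a torus. It contains $G$ as a closed normal subgroup with the same derived group. Let $T_1$ be the image of $T\times T$, let $B_1=T_1U$, and let $\iota:T\to T_1$ be induced by $G\subset G_1$. The two groups have the same Weyl group, coroots and flag variety.

We first recall why $\rW'_{\chi_1}=\rW_{\chi_1}$ for every $\chi_1\in\mC(T_1)$. A (topological) generator of $\pi_1^t(\bG_m)$ gives a $\rW$-equivariant embedding of $\mC(T_1)$ in the dual torus $\Hom(X_*(T_1),F^\times)$. Then $\rW'_{\chi_1}/\rW_{\chi_1}$ is the component group of the centralizer of $\chi_1$ in the dual group $\check G_1$. The derived group of $\check G_1$ is simply connected, since the center of $G_1$ is a torus. By Steinberg's theorem, semisimple elements of such a group have connected centralizers; see \cite[Section 3.5]{Ca}.

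Define $\chi$ by $\mL_\chi=\iota^*\mL_{\chi_1}$. Then $\rW'_{\chi_1}=\rW_{\chi_1}=\rW_\chi$, and this group acts by the sign character on
\[\oH_c^*(T_1,\iota_!\mF\otimes\mL_{\chi_1})\is\oH^*_c(T,\mF\otimes\mL_\chi).\]
So $\iota_!\mF$ is strongly central for $G_1$.

The preimage of $T$ in $\widetilde G_1$ is $\widetilde G$. Hence the kernel for $G_1$ restricts on $G_1\times T$ to the extension by zero of $\mS$. The two equivariant structures agree on $Z^\circ$, and therefore everywhere. By \eqref{Ind}, the complex $\Phi_{\iota_!\mF}$ is the extension by zero of $\Phi_\mF$. Since $G\setminus B\subset G_1\setminus B_1$, the corollary follows from Theorem \ref{main} for $G_1$.\qed

\subsection{A vanishing lemma}
The following lemma is due to Laumon \cite[Proposition 3.4.5]{GL}. That reference concerns $\ell$-adic sheaves, so we include a proof which covers both settings.

\begin{lemma}\label{Laumon}
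Let $T$ be a torus and $\mK\in\sD(T)$. If $\oH^*_c(T,\mK\otimes\mL_\chi)=0$ for all $\chi\in\mC(T)$, then $\mK=0$.
\end{lemma}

\begin{proof}
Write $T=T'\times\bG_m$. For each $\xi\in\mC(\bG_m)$, the complex $\pr_{1!}(\mK\otimes\pr_2^*\mL_\xi)$ satisfies the hypothesis on $T'$, so it is zero by induction on the dimension. Taking stalks, we see that every restriction $\mK|_{\{t\}\times\bG_m}$ satisfies the hypothesis. So we may assume $T=\bG_m$.

A perverse sheaf on the affine curve $\bG_m$ has $\oH^n_c$ only for $n=0,1$. Hence the spectral sequence
\[\oH^a_c(T,{}^p\sH^b(\mK)\otimes\mL_\chi)\Rightarrow\oH^{a+b}_c(T,\mK\otimes\mL_\chi)\]
degenerates, and we may assume that $\mK$ is perverse.

A simple perverse sheaf $\mP$ on $\bG_m$ is either a skyscraper sheaf, of Euler characteristic $1$, or the intermediate extension of $\mE[1]$ for an irreducible local system $\mE$ on a dense open subset $V$. In the second case its Euler characteristic is
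\[\sum_{t\in\bG_m\setminus V}\big(\operatorname{rank}\mE-\dim\oH^{-1}(\mP_t)\big)+\sum_{t\in\mathbb P^1\setminus V}\operatorname{sw}_t(\mE),\]
where $\operatorname{sw}_t$ is the Swan conductor, or the irregularity in the de Rham setting. This is the formula of Grothendieck-Ogg-Shafarevich, respectively of Deligne; see \cite[Sections 2.9 and 8.5]{Ka}. All terms are nonnegative. They all vanish only if $\mE$ extends to a tame (resp. regular) local system on $\bG_m$, that is, only if $\mP\is\mL_\xi[1]$ for some $\xi$.

Since $\mK$ has Euler characteristic zero, all its constituents are of this form. If $\mK\neq0$, it therefore has a quotient $\mL_\xi[1]$. But $\Hom(\mK,\mL_\xi[1])$ is dual to $\oH^1_c(T,\mK\otimes\mL_{\xi^{-1}})=0$. Hence $\mK=0$.
\end{proof}

\end{document}
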